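# Short proofs of the Halpern–Läuchli theorems of Dobrinen and Shelah

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobrinen and Shelah proved that the Halpern–Läuchli theorem holds for one tree at every inaccessible cardinal, and for finitely many trees at a singular cardinal after Cohen and Prikry forcing. We give short, self-contained proofs of both results. The first needs only a pigeonhole argument on a single level and Fodor's lemma. The second is proved under a weaker cardinal hypothesis and without the Erdős–Rado theorem.

## 1. Introduction

A *strong tree with splitting levels* $A\in[\kappa]^\kappa$ is a nonempty set $T\subseteq 2^{<\kappa}$ with the following properties. It is closed under initial segments and under unions of chains of bounded height. A node of $T$ has two immediate successors in $T$ if its length is in $A$, and exactly one otherwise.

Let $L_n=\bigcup_{\alpha<\kappa}(2^\alpha)^n$. The statement $\mathrm{HL}_{n,\theta}(\kappa)$ says that for every $c:L_n\to\theta$ there are strong trees $T_0,\dots,T_{n-1}$ with common splitting levels $A$ such that $c$ is constant on
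$$\bigcup_{\alpha\in A}\ \prod_{\ell<n}(T_\ell\cap 2^\alpha).\tag{1}$$

We prove the two main positive results of Dobrinen and Shelah [DS]. Their results on failures of weak versions are separate and are not treated here.

**Theorem A** ([DS, Theorem 1.5]). *If $\kappa$ is strongly inaccessible and $2\le\theta<\kappa$, then $\mathrm{HL}_{1,\theta}(\kappa)$ holds.*

**Theorem B.** *Let $1\le n<\omega$ and $\lambda\ge(2^\kappa)^{+n}$. Let $G$ be generic for adding $\lambda$ Cohen subsets of $\kappa$, and suppose that $\kappa$ is measurable in $V[G]$. Let $H$ be generic over $V[G]$ for Prikry forcing with a normal measure on $\kappa$. Then, in $V[G][H]$:*

1. *$\mathrm{HL}_{n,k}(\kappa)$ holds for every finite $k$;*
2. *for every $\theta<\kappa$, every $c:L_n\to\theta$ takes only countably many values on some set of the form (1).*

Theorem 1.6 of [DS] is part 1 under the hypothesis $\lambda\ge\beth_n(\kappa)^+$, in all dimensions up to $n$. It follows from Theorem B because $(2^\kappa)^{+m}\le\beth_n(\kappa)^+$ for $m\le n$. Part 2 corresponds to [DS, Theorem 3.8].

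### Previous work

For one tree, Dobrinen and Hathaway [DH] treated finitely many colours, and Zhang [Z] treated fewer than $\kappa$ colours for weakly compact $\kappa$. For several trees at a cardinal that is measurable after Cohen forcing, the known results are due to Shelah [Sh], Dobrinen–Hathaway [DH] and Zhang [Z]. All of these build on Harrington's forcing proof for $\kappa=\omega$. I know of no proofs of the two theorems of [DS] other than the original ones.

### What is new

The original proof of Theorem A takes a least counterexample and invokes the finite-colour theorem. It then builds a hierarchy of maximal monochromatic subtrees and diagonalizes through it. We need none of this. We keep only the idea, present in both [Z] and [DS], of eliminating colours one at a time along a chain. The new point is to do so *for one level at a time* and then press down.

The original argument for Theorem B uses the Erdős–Rado theorem and a compatibility lemma from [DH], which rests on a further partition relation of exponent $2n$. We replace these with one short induction using Fodor's lemma. We also let the trees grow along with the Prikry sequence. This avoids an intermediate claim of [DS] that fails as stated (Section 5).

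Several ideas in the proof of Theorem B are borrowed. Taking ultrafilter limits along generic branches is due to Harrington. Isolating a property of colourings of branches in the Cohen extension follows Lambie-Hanson and Zucker [LZ]. Copying conditions between isomorphic supports appears in [Sh] and [Z]. Lemma 1 is a product version of the higher-dimensional $\Delta$-system lemmas of Todorčević [T] and Shelah [Sh]; see also [L].

Only textbook facts, all found in [J], are used without proof.

### Building trees

We build strong trees in the usual way. A *system of height $\delta<\kappa$* consists of a set $A\subseteq\delta$ and nonempty sets $T_0,\dots,T_{n-1}\subseteq 2^{\le\delta}$. Each $T_\ell$ is closed under initial segments and unions of chains, and obeys the successor rule above at all levels below $\delta$. The nodes of length $\delta$ are its *tips*. Extension of systems means end-extension. We use two operations.

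- *Stretch:* extend each tip in one way to a common length, leaving $A$ unchanged.
- *Split:* add both immediate successors of every tip, and put $\delta$ into $A$.

At a limit stage of bounded height, take unions and close under unions of chains. A chain of systems that has $\kappa$ splitting levels in total yields $n$ strong trees with common splitting levels.

## 2. Proof of Theorem A

Let $c:2^{<\kappa}\to\theta$. We may assume that $\theta$ is an infinite cardinal. For $t\in2^{<\delta}$, say that colour $i$ is *dense above $t$ at level $\delta$* if every $s\in 2^{<\delta}$ extending $t$ has an extension of length $\delta$ and colour $i$.

*If $\delta<\kappa$ has cofinality $\theta^+$, then some colour $i_\delta$ is dense above some node $t_\delta$ at level $\delta$.* Otherwise we can choose an increasing chain $\langle s_i:i<\theta\rangle$ in $2^{<\delta}$ such that no extension of $s_i$ of length $\delta$ has colour $i$. Indeed, at step $i$ the union of the earlier nodes lies in $2^{<\delta}$, and $i$ is not dense above it. A node of length $\delta$ extending every $s_i$ then has no colour, which is absurd.

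By Fodor's lemma, the length of $t_\delta$ is constant on a stationary set. Since $\kappa$ is inaccessible, this leaves fewer than $\kappa$ possibilities for $(t_\delta,i_\delta)$. So a single pair $(t,i)$ works for all $\delta$ in an unbounded set $E\subseteq\kappa$.

Start with the system whose only tip is $t$. Repeat the following $\kappa$ times: pick $\delta\in E$ above the current height, stretch every tip to a node of length $\delta$ and colour $i$, and split. The heights stay below $\kappa$ by regularity. The result is a strong tree all of whose splitting nodes have colour $i$. ∎

## 3. Copying Cohen branches

A *box* is a product $X=\prod_{\ell<n}X_\ell$ of nonempty sets. *Small* means of size less than $\kappa$.

**Lemma 1.** *Let $n<\omega$, let $K$ be a set of infinite size $\kappa$, and put $\mu=(2^\kappa)^{+n}$. To each $a\in\mu^n$ assign an injection $w_a$ with domain $K$ and a label $\tau_a$ from a fixed set of size at most $2^\kappa$. Then there are a box $I\subseteq\mu^n$ with all sides of size $\kappa$, and sets $s_\xi\subseteq n$ for $\xi\in K$, such that $\tau$ is constant on $I$ and, for all $a,b\in I$ and $\xi,\zeta\in K$,*
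$$w_a(\xi)=w_b(\zeta)\iff \xi=\zeta\ \text{ and }\ a{\restriction}s_\xi=b{\restriction}s_\xi.\tag{2}$$

*Proof.* The case $n=0$ is trivial. Assume the lemma for $n$, and consider data indexed by tuples $(a,\beta)\in\mu^n\times\mu^+$. Let $R_\beta$ be the union of the ranges of the maps $w_{a,\beta'}$ for $a\in\mu^n$ and $\beta'<\beta$. Then $|R_\beta|\le\mu$.

For each $\beta<\mu^+$ of cofinality $\kappa^+$, apply the induction hypothesis to the maps $w_{a,\beta}$ with labels $(\tau_{a,\beta},\,w_{a,\beta}^{-1}[R_\beta])$. This gives a box $I$, sets $s_\xi$ and a constant label $(\tau,O)$, all depending on $\beta$. The function
$$r:I\times O\to R_\beta,\qquad r(a,\xi)=w_{a,\beta}(\xi),$$
has at most $\kappa$ values, so its range lies in $R_{\beta^*}$ for some $\beta^*<\beta$.

By Fodor's lemma, $\beta^*$ is constant on a stationary set. On that set there are at most $\mu^\kappa=\mu$ possibilities for $(I,s,\tau,O,r)$. Hence this tuple is the same for all $\beta$ in some set $I_n$ of size $\kappa$.

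Take the box $I\times I_n$, and add $n$ to $s_\xi$ exactly when $\xi\notin O$. To check (2), compare $w_{a,\beta}(\xi)$ with $w_{b,\beta'}(\zeta)$, where $\beta\le\beta'$.

- If $\beta=\beta'$ or $\zeta\in O$, then $w_{b,\beta'}(\zeta)=w_{b,\beta}(\zeta)$, and the induction hypothesis applies.
- Otherwise $w_{a,\beta}(\xi)\in R_{\beta'}$ and $w_{b,\beta'}(\zeta)\notin R_{\beta'}$, and both sides of (2) are false. ∎

The next lemma is all that we need from Cohen forcing. It says that a small monochromatic box can be copied through all nearby nodes.

**Lemma 2.** *Let $\kappa$ be inaccessible, $1\le n<\omega$ and $\lambda\ge(2^\kappa)^{+n}$. Let $G$ add $\lambda$ Cohen subsets of $\kappa$. In $V[G]$, for any colourings $f_\nu:(2^\kappa)^n\to\kappa$ $(\nu<\kappa)$, there is a box $X\subseteq(2^\kappa)^n$ with the following property.*

*If $f_\nu$ has constant value $v$ on a small box $Y\subseteq X$, then there is $\gamma<\kappa$ such that for every $\delta\in[\gamma,\kappa)$ there is a small box $Z\subseteq X$ satisfying:*

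- *$f_\nu$ has constant value $v$ on $Z$;*
- *for each $\ell<n$, every $t\in2^\delta$ that agrees below $\gamma$ with a member of $Y_\ell$ is an initial segment of a member of $Z_\ell$.*

If $\gamma$ has this property, then so does every larger $\gamma<\kappa$.

*Proof.* Present the forcing as the set of small partial functions from $\Omega=n\times\lambda\times\kappa$ to $2$. It is $\kappa^+$-c.c. and adds no small sequences of ground-model objects. Put
$$g=\bigcup G,\qquad x_{\ell,\alpha}=g(\ell,\alpha,\cdot)\in2^\kappa,\qquad x_a=(x_{\ell,a_\ell})_{\ell<n}\quad(a\in\lambda^n).$$

*Choice of $X$.* Work in $V$, with a name for the sequence of colourings. Let $K$ consist of $n\times\kappa$ together with $\kappa$ further points. For each $a$ and $\nu$, fix a maximal antichain deciding $\dot f_\nu(\dot x_a)$. Choose an injection $w_a:K\to\Omega$ such that $w_a(\ell,\beta)=(\ell,a_\ell,\beta)$, and whose range contains the domains of all conditions in the antichains for $a$.

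Let $\tau_a$ be the set of triples $(q,\nu,v)$ such that $q$ is a small partial function from $K$ to $2$ and
$$q\circ w_a^{-1}\Vdash \dot f_\nu(\dot x_a)=v.$$
There are at most $2^\kappa$ such labels. Take $I$ and $\langle s_\xi:\xi\in K\rangle$ from Lemma 1. By (2), $s_{(\ell,\beta)}=\{\ell\}$.

In $V[G]$, let $X_\ell=\{x_{\ell,\alpha}:\alpha\in I_\ell\}$, and write $g_a=g\circ w_a$.

*Choice of $\gamma$.* Suppose $f_\nu$ has constant value $v$ on $Y=\{x_a:a\in J\}$, where $J\subseteq I$ is a small box. For each $a\in J$, the filter $G$ meets the antichain for $a$ and $\nu$. So some small $q_a\subseteq g_a$ satisfies $(q_a,\nu,v)\in\tau_a$. Choose a small $S\subseteq K$ containing the domains of all the $q_a$, with $S\cap(n\times\kappa)=n\times\gamma$ for some $\gamma<\kappa$. Since $\tau$ is constant on $I$,
$$\text{if } b\in I,\ a\in J\text{ and } g_b{\restriction}S=g_a{\restriction}S,\text{ then } f_\nu(x_b)=v.\tag{3}$$

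*Choice of $Z$.* Given $\delta$, let $N_\ell$ be the set of nodes of length $\delta$ that agree below $\gamma$ with a member of $Y_\ell$. Choose $\pi_\ell:N_\ell\to J_\ell$ so that each $t\in N_\ell$ agrees with $x_{\ell,\pi_\ell(t)}$ below $\gamma$. The box $N=\prod_\ell N_\ell$ is small. Let $\pi:N\to J$ act coordinatewise.

For $t=(t_0,\dots,t_{n-1})\in N$, define $r_t:S\cup(n\times\delta)\to2$ by
$$r_t{\restriction}S=g_{\pi(t)}{\restriction}S,\qquad r_t(\ell,\beta)=t_\ell(\beta)\quad(\ell<n,\ \beta<\delta).$$
The two clauses agree on their overlap $n\times\gamma$. By (2), the value $r_t(\xi)$ depends only on $\xi$ and $t{\restriction}s_\xi$. The family $\langle r_t:t\in N\rangle$ is small, so it lies in $V$.

For any tuple $j$ of injections $j_\ell:N_\ell\to I_\ell$, again acting coordinatewise, put
$$p_j=\{(w_{j(t)}(\xi),\,r_t(\xi)) : t\in N,\ \xi\in\operatorname{dom}r_t,\ s_\xi\ne\emptyset\}.$$
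This is a condition. Indeed, $w_{j(t)}(\xi)=w_{j(t')}(\zeta)$ implies $\xi=\zeta$ and $t{\restriction}s_\xi=t'{\restriction}s_\xi$, and hence $r_t(\xi)=r_{t'}(\zeta)$.

In $V$, choose $\kappa$ such tuples $j$ whose ranges are pairwise disjoint in every coordinate. By (2), the corresponding $p_j$ have pairwise disjoint domains. Every condition is therefore compatible with one of them, so some $p_j$ belongs to $G$.

For this $j$ we have $r_t\subseteq g_{j(t)}$ for every $t\in N$. At points $\xi$ with $s_\xi\neq\emptyset$, this holds because $p_j\in G$. At the remaining points, $\xi\in S$ and $w_{j(t)}(\xi)=w_{\pi(t)}(\xi)$. Thus $x_{j(t)}$ extends $t$ coordinatewise, and $f_\nu(x_{j(t)})=v$ by (3). The box $Z=\{x_{j(t)}:t\in N\}$ is as required. ∎

## 4. Proof of Theorem B

Since $\kappa$ is measurable in $V[G]$, it is inaccessible in $V$, so Lemma 2 applies. Work in $V[G]$, and let $U$ be the normal measure.

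Prikry conditions are pairs $(u,B)$, where the *stem* $u$ is a finite increasing sequence from $\kappa$ and $B\in U$ lies above $u$. We use the following standard facts [J, Chapter 21].

- The forcing preserves cardinals and adds no bounded subsets of $\kappa$.
- Any sentence can be decided by shrinking $B$ without changing $u$.
- The generic sequence is cofinal in $\kappa$. A condition $(u,B)$ is in the generic filter exactly when the sequence begins with $u$ and continues inside $B$.

Suppose that $\dot c$ names a map $L_n\to\theta$, where $\theta<\kappa$, and let $(u_0,B_0)$ be any condition. It suffices to find a stronger condition forcing that the required trees exist.

**Step 1: colouring branches.** For each stem $u$ and each $t\in L_n$, there is a unique $c_u(t)<\theta$ such that some condition with stem $u$ forces $\dot c(t)=c_u(t)$. This follows from the second fact and the $\kappa$-completeness of $U$.

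For $x\in(2^\kappa)^n$, define $f_u(x)\in\theta^\omega$, simultaneously for all $u$, by taking limits along $U$:
$$f_u(x)(0)=\lim_{\beta\to U}c_u(x{\restriction}\beta),\qquad f_u(x)(m+1)=\lim_{\alpha\to U}f_{u^\frown\alpha}(x)(m).$$
There are $\kappa$ stems and $|\theta^\omega|<\kappa$, so Lemma 2 gives a box $X$ for the colourings $f_u$.

Fix $x\in X$ and put $e=f_{u_0}(x)$. For a stem $u$ extending $u_0$, let $e_u$ be $e$ with its first $|u|-|u_0|$ terms deleted.

**Step 2: good systems.** Call a system *$u$-good* if there is a small box $Y\subseteq X$ such that $f_u$ has constant value $e_u$ on $Y$ and, for each $\ell<n$, every tip of $T_\ell$ lies on a branch in $Y_\ell$. The box $\{x\}$ shows that the system of height $0$ is $u_0$-good.

(a) *A $u$-good system is $u^\frown\alpha$-good for $U$-almost all $\alpha$.*

The same box $Y$ is a witness, by the definition of $f_u$ and $\kappa$-completeness.

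(b) *For each $\rho<\kappa$, a $u$-good system has a $u$-good extension whose new splitting levels have order type $\rho$, and such that $c_u$ has value $e_u(0)$ on all its tuples at those levels.*

Let $Y$ witness goodness, and take $\gamma$ from Lemma 2, at least the height of the system. Stretch the tips to level $\gamma$ along branches from the sets $Y_\ell$. By Lemma 2, the resulting system and *all* its extensions are $u$-good. Given any of these, with witness $Z$, use $\kappa$-completeness to find $\beta$ above its height such that $c_u(z{\restriction}\beta)=e_u(0)$ for all $z\in Z$. Stretch to level $\beta$ along branches from the sets $Z_\ell$, and split. Repeating this $\rho$ times proves (b).

**Step 3: following the Prikry sequence.** If $\theta$ is finite, choose an infinite $M\subseteq\omega$ on which $e$ is constant. Otherwise let $M=\omega$.

By recursion on the length of $u$, we define a $u$-good system $\sigma_u$ and a set $B_u\in U$. We do this for $u=u_0$, and for $u=u'^\frown\alpha$ whenever $B_{u'}$ is defined and $\alpha\in B_{u'}$. In the first case start from the system of height $0$, and in the second start from $\sigma_{u'}$.

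If $|u|-|u_0|\in M$, obtain $\sigma_u$ by applying (b) with $\rho=\sup u$. Otherwise leave the system unchanged. Then choose $B_u\in U$ above $u$ so that:

- $\sigma_u$ is $u^\frown\alpha$-good for every $\alpha\in B_u$;
- $(u,B_u)$ forces $\dot c(t)=e_u(0)$ for every tuple $t$ of $\sigma_u$ on a newly added splitting level.

This is possible by (a), and because there are fewer than $\kappa$ such tuples.

By normality, the set
$$B=\{\alpha\in B_0:\ \alpha\in B_u\text{ whenever $B_u$ is defined and all entries of $u$ are below }\alpha\}$$
belongs to $U$. Consider any generic filter containing $(u_0,B)$. By induction on length, for every initial segment $u\supseteq u_0$ of the generic sequence, $\sigma_u$ is defined and $(u,B_u)$ is in the filter.

These $\sigma_u$ form a chain. They remain systems in the extension because no bounded subsets of $\kappa$ are added. Since $M$ is infinite and the generic sequence is cofinal, they have $\kappa$ splitting levels in total. Their union therefore consists of $n$ strong trees with common splitting levels.

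On the corresponding set (1), every colour lies in $\{e(m):m\in M\}$. This set is countable, and it is a singleton when $\theta$ is finite. ∎

## 5. Why the trees depend on the stem

Claim 2 in Section 3 of [DS] (arXiv version) asks for a single strong tree $T\in V[G]$ and a set $D\in U$ such that $c_u(t)$ depends only on $|u|$, for $u\subseteq D$ and $t$ from $T$ of length above $\max u$. Such a tree need not exist, even for $n=1$. We show this with a colouring noted in the introduction of [Z].

For inaccessible $\alpha<\kappa$ there are at most $2^\alpha$ strong trees of height $\alpha$, and each has $2^\alpha$ branches. Bernstein's diagonalization therefore gives $b_\alpha:2^\alpha\to2$ that is nonconstant on the branches of each of them. Put $c_{\langle\alpha\rangle}(t)=b_\alpha(t{\restriction}\alpha)$ for $t$ of length at least $\alpha$.

Given $T$ and $D$, choose an inaccessible $\alpha\in D$ in which the splitting levels of $T$ are cofinal. Then $c_{\langle\alpha\rangle}$ takes both values on every level of $T$ above $\alpha$. The same argument applies to any cone of $T$.

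Step 3 avoids this obstruction by building only a bounded part of the trees before the next Prikry point is chosen.

## References

[DH] N. Dobrinen and D. Hathaway, *The Halpern–Läuchli theorem at a measurable cardinal*, J. Symb. Log. 82 (2017); arXiv:1608.00592.

[DS] N. Dobrinen and S. Shelah, *The Halpern–Läuchli Theorem at singular cardinals and failures of weak versions*, arXiv:2209.11226.

[J] T. Jech, *Set Theory*, third millennium edition, Springer, 2003.

[L] C. Lambie-Hanson, *Higher-dimensional Delta-systems*, arXiv:2006.01086.

[LZ] C. Lambie-Hanson and A. Zucker, *Polish space partition principles and the Halpern–Läuchli theorem*, arXiv:2209.04859.

[Sh] S. Shelah, *Strong partition relations below the power set: consistency; was Sierpiński right? II*, in Sets, Graphs and Numbers (Budapest, 1991), Colloq. Math. Soc. János Bolyai 60, North-Holland, 1992.

[T] S. Todorčević, *Reals and positive partition relations*, in Logic, Methodology and Philosophy of Science VII, North-Holland, 1986.

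[Z] J. Zhang, *A tail cone version of the Halpern–Läuchli theorem at a large cardinal*, J. Symb. Log. 84 (2019); arXiv:1704.06827.
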